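# Renormalized volume and the isoperimetric profile: a proof by the divergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vargas Pallete and Viana proved that the renormalized volume of a convex co-compact hyperbolic 3-manifold is determined by its isoperimetric profile at large volumes. We prove their theorem by applying the divergence theorem to one explicit vector field. The proof uses no isoperimetric minimizers, no constant mean curvature foliation and no Hawking mass. It also gives a rate of convergence and allows compressible boundary.

## 1. Introduction

Let $M$ be a convex co-compact hyperbolic 3-manifold such that every component of the conformal boundary $\partial M$ has negative Euler characteristic. Let $h$ be the conformal metric of curvature $-1$ on $\partial M$, and put
$$a=\operatorname{area}(h)=-2\pi\chi(\partial M).$$
Bars $|\cdot|$ denote volume or area. A *region* is a compact domain with smooth boundary, not necessarily connected. The lower bound in Section 3 holds verbatim for bounded sets of finite perimeter, so this choice of regularity does not affect the main theorem.

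**Renormalized volume.** We recall the definition [E, KS]. Outside a compact set, $M$ is isometric to $[r_0,\infty)\times\partial M$ with a metric
$$dr^2+g_r,\qquad e^{-2r}g_r\to h/4\quad (r\to\infty).$$
The limit $h/4$ has curvature $-4$, which is the normalization of [VV]. Let $M_r$ be the compact region bounded by the level surface at height $r$, and let $H$ be the average of the principal curvatures of that surface. Then
$$V_R(M)=|M_r|-\frac12\int_{\partial M_r}H\,dA+\pi r\chi(\partial M),\tag{1}$$
and the right side is independent of $r$.

**Profiles.** For a compact set $K\subset M$, possibly empty, put
$$J_K(V)=\inf\{|\partial\Omega| : \Omega\text{ a region},\ K\subset\Omega,\ |\Omega|=V\}.$$
The isoperimetric profile is $J_M:=J_\emptyset$.

Suppose $M$ is acylindrical or quasi-Fuchsian. Following [VV], let $\Omega_0$ be its *outermost region*, the compact set bounded by the outermost minimal surfaces. It may degenerate to a surface. The *outermost profile* is
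$$I_M(V)=J_{\Omega_0}(V+|\Omega_0|).$$
Let $M_{TG}$ be a quasiconformal deformation of $M$ with Fuchsian ends, and let $I_{TG}$ be its outermost profile.

**Main Theorem** (Vargas Pallete–Viana [VV, Theorems 1.1 and 1.2]).

(i) *If $M$ is acylindrical or quasi-Fuchsian, then*
$$V_R(M)-|\Omega_0|=\frac12\lim_{V\to\infty}\big(I_{TG}(V)-I_M(V)\big).$$

(ii) *For every $M$ as above,*
$$V_R(M)+\frac\pi2\chi(\partial M)=\lim_{V\to\infty}\left(V-\frac12J_M(V)+\pi\chi(\partial M)\log\sqrt{\frac{2J_M(V)}{\pi|\chi(\partial M)|}}\right).$$

### Previous work

The only proof I know of is the original one, which is written for incompressible boundary. It has four stages.

1. Isoperimetric regions exist and are regular.
2. The ends carry the constant mean curvature (CMC) foliation of Mazzeo and Pacard [MP].
3. Large isoperimetric regions are bounded by leaves of this foliation. This uses compactness of isoperimetric surfaces, theorems of Fischer-Colbrie and da Silveira on stable surfaces, a covering argument, and an auxiliary variational problem.
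4. The CMC leaves are compared with the surfaces $\partial M_r$. This uses the monotonicity and sign of the Hawking mass, and the fact that constant curvature metrics maximize the $W$-volume.

For a class of asymptotically hyperbolic manifolds with spherical infinity, Chodosh [C] had earlier found a renormalized volume in the expansion of the profile.

### What is new

We bypass all four stages and prove the following stronger statement directly.

**Theorem A.** *For every compact set $K\subset M$, as $V\to\infty$,*
$$J_K(V)=2V-\frac a2\log\frac{8V}{a}+\frac a2-2V_R(M)+O\!\left(\frac{\log V}{V}\right).$$

The regions $M_r$ give the upper bound, as in [VV]. The difficulty is the lower bound, which must hold for competitors of arbitrary shape and position.

Bounding perimeter from below by the flux of a vector field of length at most one is a classical idea. See Yau [Y], and Grimaldi and Pansu [GP], who combine it with rearrangement as we do. The natural field here is $\partial_r$, but it is defined only near infinity. The new observation is that $\partial_r$ can be cut off while keeping its divergence below $2$ (Lemma 2). The geometry and topology of the compact part of $M$ then play no role.

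Sections 2–4 contain the whole proof of Theorem A and the Main Theorem. Beyond the definitions above, they use only the Jacobi equation, the Gauss equation and the divergence theorem. Section 5 gives three by-products, which that proof does not use.

## 2. The area element of the ends

The following computation is standard (compare [E, KS]).

**Lemma 1.** *There is a smooth function $q\ge0$ on $\partial M$ such that*
$$dA_{g_r}=(\cosh^2r-qe^{-2r})\,dA_h .$$

*Proof.* Let $S$ be the shape operator of $\partial M_{r_0}$. The Jacobi equation gives
$$g_r=g_{r_0}(E_r\,\cdot,E_r\,\cdot),\qquad E_r=\cosh(r-r_0)\,\mathrm{Id}+\sinh(r-r_0)\,S.$$
So $4e^{-2r}g_r$ is a polynomial in $e^{-2r}$ with smooth coefficients, and it converges to $h$ smoothly.

At a given point, the two principal directions of $S$ are orthogonal for every $g_r$, hence also for $h$. Take $h$-unit vectors in these directions. Their $g_r$-lengths are linear combinations of $e^{\pm r}$ asymptotic to $e^r/2$, so they have the form
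$$j_i(r)=\cosh r+\sigma_ie^{-r},\qquad i=1,2.$$
The area element is $j_1j_2\,dA_h$, and the principal curvatures are $j_i'/j_i$. By the Gauss equation, the Gauss curvature $\kappa_r$ of $g_r$ satisfies
$$\kappa_r\,dA_{g_r}=(j_1'j_2'-j_1j_2)\,dA_h=-(1+\sigma_1+\sigma_2)\,dA_h .$$
The left side is unchanged when $g_r$ is multiplied by a constant. It therefore converges to the corresponding form for $h$, which is $-dA_h$. Hence $\sigma_2=-\sigma_1$, and we take $q=\sigma_1^2$. ∎

Put
$$b=\int_{\partial M}q\,dA_h,\qquad v(r)=a\int_0^r\cosh^2u\,du=\frac{ar}2+\frac a4\sinh 2r .$$
Lemma 1, definition (1) and the identity $\frac{d}{dr}|\partial M_r|=2\int_{\partial M_r}H\,dA$ give
$$|\partial M_r|=a\cosh^2r-be^{-2r},\qquad |M_r|=V_R(M)+v(r)+\frac b2e^{-2r}.\tag{2}$$
Also, uniformly on $\partial M$,
$$\operatorname{div}\partial_r=2H=\partial_r\log(\cosh^2r-qe^{-2r})=2-4e^{-2r}+O(e^{-4r}).\tag{3}$$

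## 3. The vector field and the lower bound

By (3), we can fix $s>\max(r_0,0)$ such that
$$\operatorname{div}\partial_r\le 2-3e^{-2r}\qquad\text{for } r\ge s.$$

**Lemma 2.** *There is a locally Lipschitz vector field $X$ on $M$ with $|X|\le1$ such that $X=0$ on $M_s$, $X=\partial_r$ outside a compact set, and*
$$\operatorname{div}X\le2-e^{-2r}\qquad\text{almost everywhere on }\{r\ge s\}.$$

*Proof.* For $r\ge s$, define
$$L(r)=\max\{0,\ e^{2s}+1-|r-s-1|\},\qquad \varphi(r)=1-e^{-2r}L(r).$$
Then $\varphi(s)=0$, and $\varphi=1$ for large $r$. Since $0\le L(r)\le e^{2s}+(r-s)\le e^{2r}$, we have $0\le\varphi\le1$. Let $X=\varphi\,\partial_r$, extended by zero over $M_s$.

Since $\varphi'=2(1-\varphi)-e^{-2r}L'$,
$$\operatorname{div}X\le\varphi'+(2-3e^{-2r})\varphi=2-e^{-2r}(L'+3\varphi).$$
For $s<r<s+1$ we have $L'=1$ and $\varphi\geq0$. For $r>s+1$ we have $L'\ge-1$ and
$$\varphi\ge1-e^{-2s-2}(e^{2s}+1)\ge1-2e^{-2}>\tfrac23 .$$
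In both cases $L'+3\varphi\ge1$. ∎

**Proposition 3.** *There is a constant $C$ such that, for all large $t$, every region $\Omega$ with $|\Omega|=|M_t|$ satisfies*
$$|\partial\Omega|\ge|\partial M_t|-Ce^{-4t}.$$

*Proof.* Take $t$ so large that $X=\partial_r$ on $\{r\ge t-1\}$. The divergence theorem gives
$$|\partial\Omega|\ge\int_\Omega\operatorname{div}X,\qquad |\partial M_t|=\int_{M_t}\operatorname{div}X .$$
Put $f=\operatorname{div}X-(2-4e^{-2t})$. Since the two volumes are equal,
$$|\partial\Omega|-|\partial M_t|\ \ge\ \int_{\Omega\setminus M_t}f-\int_{M_t\setminus\Omega}f\ \ge\ -\int_B|f|,\tag{4}$$
where
$$B=\big(\{f<0\}\setminus M_t\big)\cup\big(\{f>0\}\cap M_t\big)$$
is the set on which $f$ has the wrong sign. This set does not depend on $\Omega$.

On $M_{t-1}$, Lemma 2 gives $f\le(4-e^2)e^{-2t}<0$ almost everywhere. So, up to a null set, $B\subset\{r\ge t-1\}$. On this last set, (3) gives
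$$f=4(e^{-2t}-e^{-2r})+O(e^{-4t}).$$
The first term has the sign of $r-t$. At a point of $B$ it must therefore be outweighed by the error term. Hence, on $B$,
$$|f|=O(e^{-4t})\qquad\text{and}\qquad|e^{-2t}-e^{-2r}|=O(e^{-4t}).$$
The second estimate gives $|r-t|=O(e^{-2t})$. The level surfaces in this shell have area $O(e^{2t})$, so $|B|=O(1)$. Thus $\int_B|f|=O(e^{-4t})$. ∎

## 4. Proofs of Theorem A and the Main Theorem

*Proof of Theorem A.* Every large $V$ equals $|M_t|$ for some $t$ with $K\subset M_t$. This $M_t$ is a competitor for $J_K(V)$, so Proposition 3 gives
$$J_K(V)=|\partial M_t|+O(e^{-4t}).\tag{5}$$
By (2),
$$|\partial M_t|=2V-at+\frac a2-2V_R(M)+O(e^{-2t}),\qquad V=\frac a8e^{2t}+O(t).$$
The second formula gives $t=\frac12\log(8V/a)+O(V^{-1}\log V)$. Substitute this into the first. ∎

*Proof of (i).* Apply Theorem A with $K=\Omega_0$ at volume $V+|\Omega_0|$:
$$I_M(V)=2V-\frac a2\log\frac{8V}a+\frac a2-2\big(V_R(M)-|\Omega_0|\big)+O\!\left(\frac{\log V}V\right).\tag{6}$$

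Let $\Omega_{TG}$ be the convex core of $M_{TG}$. Outside it the metric is $dr^2+\cosh^2r\,h_{TG}$ for $r>0$, where $h_{TG}$ is hyperbolic and has the same area $a$. The core has totally geodesic boundary, and the levels $r>0$ are strictly convex. By the maximum principle no closed minimal surface leaves the core, so $\Omega_{TG}$ is the outermost region of $M_{TG}$. Letting $r\to0$ in (1) gives $V_R(M_{TG})=|\Omega_{TG}|$. Hence (6), applied to $M_{TG}$, reads
$$I_{TG}(V)=2V-\frac a2\log\frac{8V}a+\frac a2+O\!\left(\frac{\log V}V\right).$$
Subtracting (6) proves (i). ∎

*Proof of (ii).* Theorem A with $K=\emptyset$ gives $J_M(V)/(2V)\to1$. Since $\pi\chi(\partial M)=-a/2$, the expression in (ii) equals
$$V-\frac12J_M(V)-\frac a4\log\frac{8V}a+o(1).$$
By Theorem A, this tends to $V_R(M)-a/4=V_R(M)+\frac\pi2\chi(\partial M)$. ∎

*Remark.* For the unconstrained profiles, Theorem A gives
$$\frac12\lim_{V\to\infty}\big(J_{M_{TG}}(V)-J_M(V)\big)=V_R(M)-V_R(M_{TG}).$$
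The second formula of [VV, Corollary 6.5] omits the last term, which vanishes in the quasi-Fuchsian case.

## 5. By-products

Define the strictly increasing function $F$ on $[0,\infty)$ by $F(v(t))=a\cosh^2t$. It satisfies $F'(v(t))=2\tanh t$.

### 5.1. The next term of the expansion

**Corollary B.** *For every compact $K$,*
$$J_K(V)=F\big(V-V_R(M)\big)-\frac{ab}{4V}+O\!\left(\frac{\log V}{V^2}\right).$$

*Proof.* Let $V=|M_t|$. By (2) and the mean value theorem,
$$F(V-V_R(M))=a\cosh^2t+be^{-2t}+O(e^{-4t}).$$
So (2) and (5) give $J_K(V)=F(V-V_R(M))-2be^{-2t}+O(e^{-4t})$. Finally, $e^{-2t}=a/(8V)+O(V^{-2}\log V)$. ∎

### 5.2. Large CMC leaves are uniquely isoperimetric

Mazzeo and Pacard [MP] show that each end is smoothly foliated near infinity by closed CMC surfaces, whose mean curvature $\mathcal H$ increases strictly to $1$. Let $E_\tau$ be the compact region bounded by the leaves with $\mathcal H=\tau$, one in each end. Lemma 2 also gives a short proof of stage 3 of the original argument.

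**Corollary C** ([VV, Theorem 5.2]). *For $\tau$ close to $1$, $E_\tau$ is the unique region of least boundary area among regions of its volume.*

*Proof.* Let $\nu$ be the outward unit normal of the leaves, so that $\operatorname{div}\nu=2\mathcal H$. Choose $r_1$ such that $\nu$ is defined and $X=\partial_r$ for $r\ge r_1$. Let $\eta(r)$ be smooth and nondecreasing, equal to $0$ on $M_{r_1}$ and to $1$ outside $M_{r_1+1}$. Put $Y=(1-\eta)X+\eta\nu$. Then $|Y|\le1$ and
$$\operatorname{div}Y=(1-\eta)\operatorname{div}X+2\eta\mathcal H+\eta'\,(\langle\nu,\partial_r\rangle-1).$$
The last term is nonpositive. So $\operatorname{div}Y\le2-\delta$ on $M_{r_1+1}$ for some $\delta>0$, and $\operatorname{div}Y=2\mathcal H$ elsewhere.

For $\tau$ close to $1$, the function $\operatorname{div}Y-2\tau$ is therefore negative inside $E_\tau$ and positive outside, and $Y=\nu$ on $\partial E_\tau$. If $|\Omega|=|E_\tau|$, the argument for (4) gives
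$$|\partial\Omega|-|\partial E_\tau|\ge\int_{\Omega\triangle E_\tau}|\operatorname{div}Y-2\tau|.$$
The right side is positive unless $\Omega=E_\tau$. ∎

### 5.3. Comparison at every volume

Let $M$ be acylindrical or quasi-Fuchsian. As in [VV], the outermost region $\Omega_0$ contains every closed minimal surface, and $\partial\Omega_0$ is minimal and diffeomorphic to $\partial M$. If $\Omega_0$ is a surface, its two sides are counted separately, and perimeters are computed after cutting along it and inserting a collar.

The comparison in [VV, Theorem 1.3] can also be proved without the Hawking mass, in a sharper form. We use inner parallel sets and a Jacobian estimate in the style of Heintze and Karcher [HK]. Here, and only here, we need some standard geometric measure theory. Besides compactness and lower semicontinuity for the perimeter $P$ [Ma], we use two facts.

- **Approximation.** If $E\supset\Omega_0$ is bounded, has finite perimeter, and $|E\setminus\Omega_0|=V>0$, then $I_M(V)\le P(E)$. Indeed, push $E$ slightly outward across $\partial\Omega_0$, smooth it [Ma, Theorem 13.8], and restore the volume by a small deformation away from $\Omega_0$.
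- **Barrier regularity.** Suppose $E$ minimizes perimeter, under all changes of sufficiently small volume, among sets lying between $\Omega_0$ and a large convex $M_\ell$. Then $\partial E$ is a smooth closed minimal surface. This is obstacle regularity [HI, Theorem 1.3] together with the maximum principle.

**Theorem D.** *We have $I_{TG}=F$, and for all $V>0$,*
$$I_M(V)\le F\big(\max\{0,\ V+|\Omega_0|-V_R(M)\}\big).$$
*Moreover, if $V_R(M)>|\Omega_0|$, then $I_M(V)<I_{TG}(V)$ for all $V\ge0$.*

*Proof.* **The model.** In $M_{TG}$, let $\Omega\supset\Omega_{TG}$ have $|\Omega\setminus\Omega_{TG}|=v(t)$. Since $F$ is continuous, we may enlarge $\Omega$ slightly and assume that the core lies in its interior. As $\operatorname{div}\partial_r=2\tanh r$ is increasing,
$$|\partial\Omega|-a\ge\int_{\Omega\setminus\Omega_{TG}}2\tanh r\ge\int_{\{0<r\le t\}}2\tanh r=a\sinh^2t .$$
The $t$-neighbourhood of the core gives equality. Hence $I_{TG}=F$.

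**Inner parallel sets.** In $M$, fix $t>0$ with $v(t)\ge V+|\Omega_0|-V_R(M)$. Take $\ell>t$ large, and for $0\le u\le\ell$ set
$$D_u=\{p\in M_\ell:\operatorname{dist}(p,\partial M_\ell)\ge\ell-u\}.$$
The inward normal exponential map of $\partial M_\ell$ has Jacobian $\cosh^2r-qe^{-2r}$ at depth $\ell-r$, relative to $dr\,dA_h$. Along segments that minimize distance to $\partial M_\ell$, this Jacobian is nonnegative. It is also at most $\cosh^2r$. Therefore
$$|D_u\setminus D_t|\le v(u)-v(t)\qquad(t<u\le\ell).$$
Divide by $u-t$ and let $u\downarrow t$. The coarea formula and lower semicontinuity give $P(D_t)\le a\cosh^2t$. Taking $u=\ell$ instead and using (2) gives
$$|D_t|\ge V_R(M)+v(t)\ge V+|\Omega_0|.$$

**They contain $\Omega_0$.** Take a shortest geodesic from $\Omega_0$ to $\partial M_\ell$, parametrized by arclength $u\in[0,d]$. Let $e_1,e_2$ be parallel orthonormal fields normal to it. Sum the second variations of length for the fields $\cosh(u)\,e_i$. Since $\partial\Omega_0$ is minimal, this gives
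$$0\le2\sinh d\cosh d-2H\cosh^2d,$$
where $H$ is evaluated at the endpoint on $\partial M_\ell$. Since $q\ge0$, (3) gives $H\ge\tanh\ell$. Thus $d\ge\ell$, and $\Omega_0\subset D_t$.

**Adjusting the volume.** Let $E$ minimize perimeter subject to $\Omega_0\subset E\subset M_\ell$ and $|E\setminus\Omega_0|\ge V$. The set $D_t$ is admissible. If the volume inequality were strict, barrier regularity would make $\partial E$ a closed minimal surface not contained in $\Omega_0$, which is impossible. So $|E\setminus\Omega_0|=V$, and
$$I_M(V)\le P(E)\le P(D_t)\le F(v(t)).$$
Taking the infimum over the allowed $t$ proves the stated bound.

If $V_R(M)>|\Omega_0|$, strict inequality for $V>0$ follows because $F$ is strictly increasing. At $V=0$, the Gauss equation and Gauss–Bonnet give $I_M(0)=|\partial\Omega_0|\le a=I_{TG}(0)$. Equality would make $\partial\Omega_0$ totally geodesic. The ends would then be Fuchsian, and $V_R(M)=|\Omega_0|$ as in Section 4. ∎
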